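\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\fz}{\mathfrak z}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Dirichlet series of torus periods]{Dirichlet series of torus periods and the Fourier expansion at the cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reznikov proved that the Dirichlet series formed from the twisted torus periods of an Eisenstein series, or of a Hecke--Maass form, for the modular group continue meromorphically. We give a short proof, which does not use Hecke operators. Each series is the value of an automorphic functional on a vector which is singular only at a cusp, and the Fourier expansion at that cusp converges for all values of the parameters.
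\end{abstract}

\maketitle

\section{Introduction}

\subsection{} The purpose of this note is to reprove the theorems of A.~Reznikov \cite{R1} by elementary means. We treat all quadratic fields, but the result is easiest to state for $E=\Q(i)$. Its unramified Hecke characters are $\chi_n(a)=(a/|a|)^{4n}$, $n\in\Z$. For $\Re s>1$ and $\Re w>1$, put
\[
D_E(s,w)=L(s,\chi_0)+\sum_{n\ne0}L(s,\chi_n)|n|^{-w}.
\]

\begin{theorem}\label{thm-eis}
The series $D_E(s,w)$ continues meromorphically to $\C^2$. More precisely,
$(s-1)(w-1)D_E(s,w)/\Gamma(s+\frac w2-1)$ is entire.
\end{theorem}

The same statement for the other quadratic fields is obtained in Sections \ref{CM} and \ref{real}.

\subsection{Torus periods} As in \cite{R1}, we write the series as $\ell(v)$. Here $\ell$ is an $\SL_2(\Z)$-invariant functional on a principal series representation, and $v$ has a singularity $|t|^{w-1}$ at a rational point of $\PP^1(\R)$. In \cite{R1}, the function $\ell(v)$ is continued one strip at a time, using the fact that $v$ is an approximate eigenvector of Hecke operators.

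We move the singular point to infinity instead. Then $v$ becomes a smooth function $f$ on $\R$, and each differentiation lowers its order of growth by one. Its Fourier transform $\hat f(m)$ therefore decays rapidly in $m$, whatever $s$ and $w$ may be. Apart from an explicit constant term, $\ell(v)$ is the sum of the $\hat f(m)$ against polynomially bounded coefficients. This sum is the continuation, in both variables at once. The precise statement is Theorem \ref{thm-main}, which contains the main result of \cite[Section 3]{R1}.

\subsection{Cusp forms} Let $\phi$ be any Maass cusp form for $\SL_2(\Z)$. Around a point $\fz$ of the upper half-plane, for instance a CM-point, it has the spherical expansion
\begin{equation}\label{sph}
\phi(z)=\sum_{n\in2\Z}a_nF(n,z).
\end{equation}
We normalize the functions $F(n,z)$ as in \cite{R1}, by means of a rational boundary point (see Section \ref{CM}).

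\begin{theorem}\label{thm-cusp}
The series $a_0+\sum_{n\ne0}a_n|n|^{-w}$ continues to an entire function.
\end{theorem}

\subsection{Hyperbolic periods} A closed geodesic gives the expansion
\begin{equation}\label{hyp}
\phi(z)=\sum_{j\in\Z}\bigl(b_j^+G^+(j,z)+b_j^-G^-(j,z)\bigr),
\end{equation}
with one family of special functions for each side of the geodesic (see Section \ref{real}). The functions used in \cite{R1} are $G^++G^-$, and their coefficients are $b_j=(b_j^++b_j^-)/2$, up to a factor independent of $j$.

\begin{theorem}\label{thm-hyp}
Both series $b_0^\pm+\sum_{j\ne0}b_j^\pm|j|^{-w}$ continue to entire functions.
\end{theorem}

\subsection{Remarks}
1. These statements are slightly stronger than those of \cite{R1}. There $\phi$ is a Hecke eigenform, and the cuspidal series are shown to be entire after division by $\Gamma(\frac{1-w}2)$. The list of possible poles of $D_E(s,w)$ given there is also longer.

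2. The proof in \cite{R1} rests on Sobolev bounds for $\ell$, on the continuation of smooth Eisenstein series, and on Hecke theory. It also requires an induction over strips, and a comparison of different primes to remove spurious poles. None of this is needed below. We use Poisson summation, classical facts about the Riemann and Hurwitz zeta functions, the Fourier--Bessel expansion of $\phi$, and the irreducibility of the unitary principal series.

3. The ingredients are known. The singular test vectors come from \cite{R1}. Formula \eqref{eis} is the classical Fourier expansion of the Eisenstein series (cf.\ \cite{SC}), which serves in \cite{R1} to bound $\ell$ and to detect poles. For cusp forms, the integration by parts in Lemma \ref{lem} is the one by which S.~Miller and W.~Schmid \cite[Section 2]{MS} show that a periodic distribution of mean zero vanishes to infinite order at $\infty$, and the cuspidal half of Theorem \ref{thm-main} can be read off from their theory. Reznikov later used the same mechanism, phrased in terms of co-invariants, for a different Dirichlet series \cite[Section 2.2, Claim A]{R2}. What we add is that this one step, joined with the exact formula \eqref{H} for the test vector, proves all the theorems of \cite{R1}, including the continuation in two variables.

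4. Two other approaches are reported, without details, in the introduction to \cite{R1}. The referee of that paper treats $D_E(s,w)$ by the Lerch zeta function and the functional equation of $L(s,\chi)$. Our use of Hurwitz's formula is akin to this, but we need no functional equation for $L(s,\chi)$. R.~Bruggeman treats cusp forms without Hecke operators. According to \cite{R1}, the first approach does not apply to cusp forms, and it is unclear whether the second applies to Eisenstein series or to real quadratic fields.

\section{Automorphic functionals and test vectors}

We write $e(x)=e^{2\pi ix}$. Background material can be found in \cite{Bu}.

\subsection{The plane model} Let $V_s$ be the space of smooth even functions on $\R^2\setminus0$ which are homogeneous of degree $-2s$. (The parameter of \cite{R1} is $\tau=1-2s$.) Norms on $V_s$, and holomorphic dependence on parameters, refer to restrictions to the unit circle. The group $\SL_2(\R)$ acts by $(gv)(\xi)=v(\xi g)$. The vectors
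\[
p_z(c,d)=(\operatorname{Im}z)^s|cz+d|^{-2s}
\]
satisfy $gp_z=p_{gz}$.

To a vector $v$ we attach the function $f(x)=v(1,x)$. It has the form
\begin{equation}\label{shape}
f(x)=|x|^{-\mu}U(1/x)\qquad(|x|\ge1),
\end{equation}
with $\mu=2s$ and $U(t)=v(t,1)$.

Consider any $f\in C^k(\R)$ of the form \eqref{shape}, with $\mu\in\C$ and $U\in C^k[-1,1]$. Differentiation gives
\begin{equation}\label{der}
f^{(k)}(x)=x^{-k}|x|^{-\mu}U_k(1/x)\qquad(|x|\ge1),
\end{equation}
where $U_0=U$ and $U_{j+1}(t)=-(\mu+j)U_j(t)-tU_j'(t)$. Thus $f^{(k)}$ is integrable if $k>1-\Re\mu$, and we then set
\begin{equation}\label{hat}
\hat f(m)=\frac1{(2\pi im)^k}\int_\R f^{(k)}(x)e(-mx)\,dx\qquad(m\ne0).
\end{equation}
By integration by parts, this does not depend on $k$, and for $\Re\mu>0$ it is the usual (possibly improper) Fourier integral. For $\Re\mu>1$ we set $\hat f(0)=\int_\R f$.

\begin{lemma}\label{lem}
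Let $f\in C^\infty(\R)$, $U\in C^\infty[-1,1]$ and $\mu\in\C$ satisfy \eqref{shape} and depend holomorphically on some parameters.
\begin{enumerate}
\item[(a)] For $m\ne0$, the function $\hat f(m)$ is holomorphic in the parameters. It is $O(|m|^{-k})$ for every $k$, locally uniformly in them.
\item[(b)] The function $\hat f(0)$ continues meromorphically, with at most simple poles along $\mu=1,-1,-3,\dots$. Its polar part at $\mu=1$ is $2U(0)/(\mu-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a compact set of parameters and for all large $k$, formula \eqref{der} gives $f^{(k)}(x)=O((1+|x|)^{-2})$ uniformly. Hence (a) follows from \eqref{hat}. For (b), substitute $x=\pm1/t$ to get
\[
\hat f(0)=\int_{-1}^1f(x)\,dx+\int_0^1t^{\mu-2}\bigl(U(t)+U(-t)\bigr)\,dt.
\]
By Taylor's formula, the last integral is the sum of
\[
\sum_{0\le j<J}\frac{2U^{(2j)}(0)}{(2j)!\,(\mu-1+2j)}
\]
and a function holomorphic for $\Re\mu>1-2J$. Here $J$ is arbitrary.
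\end{proof}

\subsection{Eisenstein series} For $\Re s>1$, the automorphic functional of the normalized Eisenstein series is the lattice sum
\[
\ell_s(v)=\sum_{(c,d)\in\Z^2\setminus0}v(c,d).
\]
It is $\SL_2(\Z)$-invariant and bounded in the supremum norm. Let $v$ be of class $C^2$. The row $c=0$ contributes $2\zeta(2s)v(0,1)$. For $c\ge1$, Poisson summation shows that each of the rows $\pm c$ contributes
\[
c^{-2s}\sum_{d\in\Z}f(d/c)=c^{1-2s}\sum_{n\in\Z}\hat f(cn).
\]
Since $\hat f(m)=O(m^{-2})$, we may collect the terms with $cn=m$. Writing $\sigma_\nu(m)$ for the sum of the $\nu$-th powers of the positive divisors of $m$, we obtain
\begin{equation}\label{eis}
\ell_s(v)=2\zeta(2s)v(0,1)+2\zeta(2s-1)\hat f(0)+2\sum_{m\ne0}\sigma_{1-2s}(m)\hat f(m).
\end{equation}

\subsection{Cusp forms} Let $\phi$ have Laplace eigenvalue $s(1-s)$. For the modular group, $\Re s=\frac12$. Whenever we speak of $\phi$, the letter $s$ denotes this fixed number. We have \cite[Section 1.9]{Bu}
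\[
\phi(x+iy)=\frac{2\pi^s}{\Gamma(s)}\sum_{m\ne0}A_m|m|^{s-\frac12}\sqrt y\,K_{s-\frac12}(2\pi|m|y)\,e(mx),
\]
where $A_m=O(|m|^{1/2})$ because $\phi$ is bounded. Define
\begin{equation}\label{cusp}
\ell_\phi(v)=\sum_{m\ne0}A_m\hat f(m).
\end{equation}
By \eqref{der} and \eqref{hat} with $k=2$, this functional is bounded in the $C^2$-norm. The standard integral \cite[Section 1.6]{Bu}
\[
\int_\R\frac{y^se(-mx)}{(x^2+y^2)^s}\,dx=\frac{2\pi^s}{\Gamma(s)}|m|^{s-\frac12}\sqrt y\,K_{s-\frac12}(2\pi|m|y)
\]
holds for $\Re s>\frac12$, and hence for $\Re s>0$ by Lemma \ref{lem}(a). It shows that $\ell_\phi(p_z)=\phi(z)$.

Since $V_s$ is irreducible \cite[Section 2.5]{Bu}, the vectors $p_z$ span a dense subspace. So $\ell_\phi$ is the only continuous functional with $\ell_\phi(p_z)=\phi(z)$. It is therefore $\SL_2(\Z)$-invariant, and it is the automorphic functional attached to $\phi$ in \cite{R1}.

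\subsection{Test vectors} For $\Re w>1$ and $\theta\in\R/\Z$, put
\[
H_w(\theta)=\frac1{\Gamma(\frac{1-w}2)}\sum_{n\ne0}|n|^{-w}e(n\theta).
\]
The Hurwitz zeta function $\zeta(1-w,\theta)$ is smooth in $\theta>0$, and holomorphic in $w$ apart from a simple pole at $w=0$. Hurwitz's formula \cite[Theorem 12.6]{A} states that
\[
\zeta(1-w,\theta)=\frac{2\Gamma(w)}{(2\pi)^w}\sum_{n\ge1}\frac{\cos(\frac{\pi w}2-2\pi n\theta)}{n^w}
\qquad(0<\theta<1,\ \Re w>1).
\]
Adding the formulas for $\theta$ and $1-\theta$, we get
\[
H_w(\theta)=\kappa(w)\bigl[\zeta(1-w,\theta)+\zeta(1-w,1-\theta)\bigr],
\qquad \kappa(w)=\frac{\pi^{w-1/2}}{\Gamma(w/2)}.
\]
Now $H_w$ is even and $\zeta(1-w,\theta)=\theta^{w-1}+\zeta(1-w,1+\theta)$. Hence
\begin{equation}\label{H}
H_w(\theta)=\kappa(w)|\theta|^{w-1}+R_w(\theta)\qquad(|\theta|<1),
\end{equation}
where $R_w(\theta)=\kappa(w)[\zeta(1-w,1+\theta)+\zeta(1-w,1-\theta)]$. As $\kappa(0)=0$, the functions $R_w$ form an entire family in $C^\infty(-1,1)$.

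In particular, away from $0\in\R/\Z$ the function $H_w$ is smooth and is entire in $w$. It vanishes there for $w=3,5,\dots$ by its definition, and for $w=1$ because $\zeta(0,\theta)=\frac12-\theta$.

\section{Meromorphic continuation}

\subsection{} Let $\Phi_\lambda$ be a holomorphic family in $C_c^\infty(\R)$, where $\lambda$ stands for any number of complex parameters. Let $u=u_{s,w,\lambda}$ be the even homogeneous function of degree $-2s$ with
\[
u(t,1)=|t|^{w-1}\Phi_\lambda(t),\qquad u(1,0)=0.
\]
It is of class $C^2$ for $\Re w>3$.

\begin{theorem}\label{thm-main}
\textup{(i)} The functions $\ell_\phi(u)$ and $(s-1)\ell_s(u)/\Gamma(s+\frac w2-1)$ continue holomorphically to all $(w,\lambda)$ and to all $(s,w,\lambda)$, respectively.

\textup{(ii)} If $v=v_{s,\lambda}\in V_s$ is a holomorphic family of smooth vectors, then $\ell_\phi(v)$ is holomorphic in $\lambda$, and $(s-1)\ell_s(v)$ continues holomorphically to all $(s,\lambda)$.

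The continuations are given by \eqref{cusp} and \eqref{eis}, with $u(0,1)$ read as $0$.
\end{theorem}

\begin{proof}
In case (i), the function $f(x)=u(1,x)=|x|^{1-w-2s}\Phi_\lambda(1/x)$ vanishes near $x=0$. So it is smooth on $\R$ for all values of the parameters, and Lemma \ref{lem} applies with $\mu=2s+w-1$. In case (ii), the lemma applies with $\mu=2s$.

The coefficients $A_m$ and $\sigma_{1-2s}(m)$ grow at most polynomially, locally uniformly in $s$. By part (a) of the lemma, the sums over $m\ne0$ in \eqref{cusp} and \eqref{eis} converge everywhere to holomorphic functions. Part (b) continues the term $2\zeta(2s-1)\hat f(0)$.

It remains to list the poles of \eqref{eis}. In case (i), they are at most simple and lie along $s=1$ and $2s+w=2,0,-2,\dots$, as claimed. In case (ii), the poles of $\hat f(0)$ at $2s=-1,-3,\dots$ are cancelled by the trivial zeros of $\zeta(2s-1)$. At $2s=1$, the poles of the first two terms cancel each other, since $\zeta(0)=-\frac12$ and $U(0)=v(0,1)$.
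\end{proof}

\subsection{Dirichlet series} All the series of the introduction have the following form. Let $\Omega\subset\PP^1(\R)$ be open, and let $\theta:\Omega\to\R/\Z$ be a smooth map. Assume that $\theta$ has exactly one zero, and that this zero is simple and lies in $\PP^1(\Q)$. Let $h=h_s\in V_s$ be an entire family supported in a fixed compact subset of $\Omega$. For $\ell=\ell_\phi$, or for $\ell=\ell_s$ with $\Re s>1$, put
\[
D=\sum_{n\ne0}\ell\bigl(h\,e(n\theta)\bigr)|n|^{-w}.
\]
Since $\|h\,e(n\theta)\|_{C^2}=O(n^2)$, the series converges for $\Re w>3$, and there
\begin{equation}\label{D}
D=\Gamma(\tfrac{1-w}2)\,\ell\bigl(h\,H_w(\theta)\bigr).
\end{equation}

\begin{corollary}\label{cor}
For $\ell=\ell_\phi$, the function $D$ is entire in $w$. For $\ell=\ell_s$, the function $(s-1)(w-1)D/\Gamma(s+\frac w2-1)$ is entire in $(s,w)$.
\end{corollary}

\begin{proof}
The group $\SL_2(\Z)$ preserves $\ell$ and is transitive on $\PP^1(\Q)$, so we may assume that the zero of $\theta$ is $(0:1)$. At nearby points $(t:1)$ we have $\theta=t\vartheta(t)$, with $\vartheta$ smooth and nonvanishing. Choose a smooth cut-off $\psi(t)$ supported in this neighborhood and equal to $1$ near $0$. By \eqref{H},
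\[
h\,H_w(\theta)=u+v,\qquad
u(t,1)=|t|^{w-1}\cdot\kappa(w)\psi(t)h_s(t,1)|\vartheta(t)|^{w-1},
\]
where $v$ is a smooth vector, entire in $(s,w)$. Indeed, $v=hR_w(\theta)$ near $(0:1)$, and elsewhere both $hH_w(\theta)$ and $u$ are smooth and entire. Theorem \ref{thm-main} now continues \eqref{D}.

We still have to examine the simple poles $w=1,3,5,\dots$ of the Gamma factor. At these points $u(1,x)+v(1,x)=0$ for all $x$, because $H_w$ vanishes away from $0$. So $\ell_\phi(u)+\ell_\phi(v)=0$ by \eqref{hat} and \eqref{cusp}, and the cuspidal series is entire. For $\ell_s$, the lines $w=3,5,\dots$ are not polar, since they meet the region $\Re s>1$, $\Re w>1$, where $D$ converges absolutely.
\end{proof}

\subsection{CM-points}\label{CM} We prove Theorems \ref{thm-eis} and \ref{thm-cusp}. Fix a point $\fz$ and a vector $\xi_0\in\Q^2\setminus0$. Let $\alpha(c,d)$ be the multiple of $c\fz+d$ with $\alpha(\xi_0)=1$. The equation $e(\theta)=\alpha/\bar\alpha$ defines a diffeomorphism $\theta:\PP^1(\R)\to\R/\Z$ which vanishes at $\xi_0$.

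The vectors $p_\fz\,e(n\theta)$ are the weight vectors for the stabilizer of $\fz$, normalized to take the same value at $\xi_0$. The functions in \eqref{sph} are the corresponding matrix coefficients. In other words, they are defined by the Fourier series
\[
p_z=\sum_{n\in\Z}F(2n,z)\,p_\fz\,e(n\theta).
\]
Applying $\ell_\phi$, we obtain \eqref{sph} with $a_{2n}=\ell_\phi(p_\fz\,e(n\theta))$. Thus the series of Theorem \ref{thm-cusp} is $a_0+2^{-w}D$ for $h=p_\fz$, and Corollary \ref{cor} applies.

Now take $\fz=i$, $\xi_0=(0,1)$ and $h=|\alpha|^{-2s}$. Then
\[
\ell_s\bigl(h\,e(n\theta)\bigr)=\sum_{a\in\Z[i]\setminus0}(a/\bar a)^nN(a)^{-s},
\]
which is $4L(s,\chi_{n/2})$ for even $n$ and $0$ for odd $n$. Hence $4D_E(s,w)=\ell_s(h)+2^wD$. Theorem \ref{thm-eis} follows from Corollary \ref{cor} and Theorem \ref{thm-main}(ii). \qed

For any imaginary quadratic field $E$, choose $\fz$ with $\CO_E=\Z\fz+\Z$. The same lattice sum then runs over $\CO_E\setminus0$. By orthogonality on the class group, it is a fixed multiple of $\sum_\chi L(s,\chi)$, taken over the unramified characters with $\chi((a))=(a/\bar a)^n$. Write $n=n(\chi)$. Corollary \ref{cor} gives the conclusion of Theorem \ref{thm-eis} for the series
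\begin{equation}\label{general}
\sum_{n(\chi)\ne0}L(s,\chi)|n(\chi)|^{-w}.
\end{equation}
The terms with $n(\chi)=0$ may be added, by Theorem \ref{thm-main}(ii).

\subsection{Real quadratic fields}\label{real} We prove Theorem \ref{thm-hyp}. A closed geodesic is given by an element $\gamma\in\SL_2(\Z)$ with eigenvalues $\eps>1$ and $\eps^{-1}$. Put $E=\Q(\eps)$ and fix $\xi_0\in\Q^2\setminus0$. Let $\alpha,\alpha'$ be the linear forms with
\[
\alpha(\xi\gamma)=\eps\,\alpha(\xi),\qquad
\alpha'(\xi\gamma)=\eps^{-1}\alpha'(\xi),\qquad
\alpha(\xi_0)=\alpha'(\xi_0)=1.
\]
The form $\alpha$ maps $\Q^2$ bijectively onto $E$, and $\alpha'$ is its Galois conjugate. The function
\[
\theta=\frac{\log|\alpha/\alpha'|}{2\log\eps}
\]
maps each of the arcs $I^\pm=\{\pm\alpha\alpha'>0\}\subset\PP^1(\R)$ diffeomorphically onto $\R$. Its zero on $I^+$ is at $\alpha=1$, $\alpha'=1$, and its zero on $I^-$ is at $\alpha=-\alpha'=\eps-\eps^{-1}$. Both points are rational.

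We recall how \eqref{hyp} arises. Consider the Mellin transforms
\[
\delta_j^\pm(v)=\int_{I^\pm}|\alpha\alpha'|^s\,v\,e(-j\theta)\,d\theta,
\qquad G^\pm(j,z)=\delta_j^\pm(p_z),
\]
which converge because $\Re s>0$. The one-parameter group $\gamma^r$ shifts $\theta$ by $r$, so $\delta_j^\pm$ transforms under it by the character $e(jr)$. The same is true of the functional $\ell^{(j)}(v)$ given by the $j$-th Fourier coefficient of the smooth periodic function $r\mapsto\ell_\phi(\gamma^rv)$. Hence on $I^\pm$ we have $\ell^{(j)}=b_j^\pm\delta_j^\pm$ for a constant $b_j^\pm$. No nonzero distribution supported at the two endpoints transforms by a unitary character, since $\gamma^r$ multiplies the $k$-th Taylor coefficients there by $\eps^{\pm2r(s+k)}$. Therefore
\begin{equation}\label{hyp2}
\ell_\phi=\sum_{j\in\Z}\bigl(b_j^+\delta_j^++b_j^-\delta_j^-\bigr).
\end{equation}
Evaluating at $p_z$ gives \eqref{hyp}.

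Choose $\rho\in C_c^\infty(-1,1)$ with $\sum_{k\in\Z}\rho(\theta+k)=1$. Let $h^\pm$ equal $|\alpha\alpha'|^{-s}\rho(\theta)$ on $I^\pm$ and $0$ elsewhere. The integral $\int_\R\rho(\theta)e(n\theta)\,d\theta$ is $1$ for $n=0$ and vanishes for all other integers $n$. So \eqref{hyp2} gives
\[
b_j^\pm=\ell_\phi\bigl(h^\pm e(j\theta)\bigr).
\]
Theorem \ref{thm-hyp} is now Corollary \ref{cor} for $h=h^\pm$ and $\Omega=I^\pm\cap\{|\theta|<1\}$. \qed

In \cite{R1} the group is $\PGL_2(\Z)$, in which $\gamma$ may be the square of an element of determinant $-1$. This element exchanges the arcs and shifts $\theta$ by $\frac12$, so $b_j^-=(-1)^jb_j^+$ for invariant $\phi$. Then $b_j$ vanishes for odd $j$, and renumbering the even indices only multiplies the sum over $j\ne0$ by $2^w$.

Finally we turn to the Eisenstein series. Let $\alpha$ identify $\Z^2$ with $\CO_E$, and let $\gamma$ be multiplication by the generator $\eps>1$ of the totally positive units. Summing first over the orbits of $\eps^\Z$, we find for $\nu=0,1$ that
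\[
\ell_s\bigl((h^++(-1)^\nu h^-)e(n\theta)\bigr)
=\sum_{a\in(\CO_E\setminus0)/\eps^\Z}\frac{\sgn(Na)^\nu\,|a/a'|^{\pi in/\log\eps}}{|Na|^s}.
\]
This is a fixed multiple of $\sum_\chi L(s,\chi)$, taken over the characters unramified at all finite places for which $\chi((a))$ is the numerator above. Write again $n=n(\chi)$. For either value of $\nu$, Corollary \ref{cor}, applied to $h^+$ and $h^-$, gives the conclusion of Theorem \ref{thm-eis} for the series \eqref{general} of the real field $E$.

\end{document}
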